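\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\rind}{r_{\mathrm{ind}}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}

\title{Induced Ramsey numbers of sparse hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $q$-color induced Ramsey number of a $k$-uniform hypergraph $H$ is the smallest order of a $k$-uniform hypergraph which, however its edges are $q$-colored, contains a monochromatic induced copy of $H$. Answering a question of Trotter, {\L}uczak and R\"odl showed in 1996 that this number is polynomial for graphs of bounded degree. We prove the same for hypergraphs of every uniformity, assuming only that the pairs covered by edges form a graph of bounded degeneracy. For $n$ vertices and maximum degree $\Delta$ we obtain the bound $O(n^{4(k-1)\Delta})$. A single host works for all these hypergraphs, and for such a host the exponent must be linear in $\Delta$. We also show that for $k\ge3$ the induced Ramsey number of a $k$-uniform hypergraph with $m$ edges and no isolated vertices is at most $\tw_k(O(\sqrt m))$, where $\tw$ is the tower function. This is tight for $q\ge4$.
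\end{abstract}

\section{Introduction}
An \emph{induced copy} of a $k$-uniform hypergraph (or $k$-graph) $H$ in a $k$-graph $G$ is given by an injection $\phi\colon V(H)\to V(G)$ such that a $k$-set $e$ is an edge of $H$ exactly when $\phi(e)$ is an edge of $G$. The \emph{induced Ramsey number} $\rind(H;q)$ is the smallest number of vertices of a $k$-graph $G$ in which every $q$-coloring of the edges yields a monochromatic induced copy of $H$. That these numbers exist was shown in the 1970s, for graphs by Deuber, by Erd\H{o}s, Hajnal and P\'osa and by R\"odl (see \cite{survey}), and for hypergraphs by Abramson and Harrington \cite{AH} and by Ne\v{s}et\v{r}il and R\"odl \cite{NR}.

As a function of the number of vertices $n$, the upper bounds now have the same form as those for ordinary Ramsey numbers. Let $\tw_1(x)=x$ and $\tw_{k+1}(x)=2^{\tw_k(x)}$, and write $r_k(n;q)$ for the $q$-color Ramsey number of the complete $k$-graph on $n$ vertices. Erd\H{o}s and Rado \cite{ER} proved that $r_k(n;q)\le\tw_k(O(n))$. The bound $\rind(H;q)\le\tw_k(O(n))$ is due to Conlon, Dellamonica, La Fleur, R\"odl and Schacht \cite{CDLRS} for $k\ge3$, and to Arag\~ao, Campos, Dahia, Filipe and Marciano \cite{ACDFM} for $k=2$.

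Sparse graphs have far smaller induced Ramsey numbers. Trotter asked whether they are polynomial in $n$ when the maximum degree $\Delta$ is fixed, and {\L}uczak and R\"odl \cite{LR} showed that they are. Fox and Sudakov \cite{FS} reduced the exponent to $O(\Delta\log\Delta)$ for two colors and obtained a polynomial bound for graphs of bounded degeneracy. Conlon, Fox and Zhao \cite{CFZ} later used sparse regularity to prove the bound $O(n^{2\Delta+8})$.

For sparse hypergraphs, the ordinary Ramsey problem is well understood. Hypergraphs of bounded degree have linear Ramsey numbers \cite{CFKO,CFS}, and the recent work of Dragani\'c and Sudakov \cite{DS} completed the determination of the dependence on $\Delta$ for four or more colors. These results say nothing about induced copies, and as far as we know no polynomial bound on $\rind(H;q)$ has been proved for $k$-graphs of bounded degree with $k\ge3$. We therefore consider the hypergraph case of Trotter's question.

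\begin{problem}\label{prob}
Let $k\ge3$, $\Delta$ and $q$ be fixed. Is $\rind(H;q)$ at most polynomial in $n$ for all $n$-vertex $k$-graphs $H$ of maximum degree at most $\Delta$?
\end{problem}

We show that the answer is yes, under a weaker assumption. The \emph{shadow} $\partial H$ is the graph on $V(H)$ in which two vertices are adjacent if they lie in a common edge of $H$. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors. Fox, Sankar, Simkin, Tidor and Zhou \cite{FSSTZ} proved that hypergraphs whose shadows have bounded degeneracy have linear Ramsey numbers.

\begin{theorem}\label{thm:degenerate}
For all $k\ge3$, $d\ge1$ and $q\ge2$ there is a constant $C$ such that every $n$-vertex $k$-graph $H$ with $d$-degenerate shadow satisfies
\[ \rind(H;q)\le C n^{c_kd^{2k+1}}, \]
where $c_k$ depends only on $k$.
\end{theorem}

The host in Theorem~\ref{thm:degenerate} is a random hypergraph. For bounded degree, an algebraic host gives an exponent which is linear in $\Delta$, as in the theorem of Conlon, Fox and Zhao.

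\begin{theorem}\label{thm:degree}
For all $k\ge3$, $\Delta\ge1$ and $q\ge2$ there is a constant $C$ such that, for every $n$, some $k$-graph $G$ with at most $Cn^{4(k-1)\Delta}$ vertices has the following property. For every $q$-coloring of its edges there is a color in which $G$ contains a monochromatic induced copy of every $n$-vertex $k$-graph of maximum degree at most $\Delta$.
\end{theorem}

The exponent in this statement is best possible up to a factor of $4k$. Indeed, suppose that $k$ divides $n$. There are at least $(cn^{1-1/k})^n$ perfect $k$-uniform matchings on $[n]$, where $c=c(k)>0$, and a $k$-graph is the union of at most $2^{\Delta^2n}$ different $\Delta$-tuples of them. Hence at least $(c'n^{(1-1/k)\Delta})^n$ $k$-graphs on $[n]$ have maximum degree at most $\Delta$, where $c'=c'(k,\Delta)>0$. A map $[n]\to V(G)$ gives an induced copy of at most one of them, so $|V(G)|\ge c'n^{(k-1)\Delta/k}$.

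Our starting point is the method of Brada\v{c}, Fox and Sudakov \cite{BFS}, who proved that for $k\ge3$ the Ramsey number of a $k$-graph with $m$ edges and no isolated vertices is at most $\tw_k(O(\sqrt m))$. They split the hypergraph into few classes, each meeting every edge at most once. They then find many monochromatic cliques with one vertex for each class, and expand these vertices into whole classes by a K\H{o}v\'ari--S\'os--Tur\'an argument. Ramsey's theorem is thus needed only for a small clique. We carry out this plan in a host which is not complete, where the expansion must create the edges of $H$ and no others. This also gives the induced form of their theorem.

\begin{theorem}\label{thm:size}
For all $k\ge3$ and $q\ge2$ there is a constant $C$ such that every $k$-graph $H$ with $m\ge1$ edges and no isolated vertices satisfies $\rind(H;q)\le\tw_k(C\sqrt m)$.
\end{theorem}

For $q\ge4$ this is tight up to the value of $C$, since by \cite{BFS} even the ordinary Ramsey number can be $\tw_k(\Omega(\sqrt m))$.

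Theorems~\ref{thm:degenerate}, \ref{thm:degree} and~\ref{thm:size} are proved in Sections 2, 3 and 4, respectively. Adjacency between vertices of $H$ always refers to $\partial H$. A \emph{strong coloring} of $H$ is a proper vertex coloring of $\partial H$. We call its parts \emph{classes} and otherwise reserve the word color for edges of the host.

\section{Proof of Theorem~\ref{thm:degenerate}}
We begin with a sketch. The host is a random $k$-graph of density about $n^{-k}$. Any coloring of it can be modeled by a fractional coloring of the complete $k$-graph, with an error that is polynomially small in the order of the host. Applying the argument of \cite{BFS} to the model gives many monochromatic copies of a fixed complete multipartite $k$-graph. We pick one at random and embed each vertex of $H$ as a random substitute for the corresponding part. This is a form of dependent random choice, as used for hypergraphs in \cite{CFS,FSSTZ}. Finally, if $e$ is a non-edge of $H$, then none of the conditions imposed on its last vertex involves all of $e$. This will imply that the image of $e$ is unlikely to be an edge.

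We identify a $k$-graph $\Gamma$ on a set $Z$ with its indicator function $1_\Gamma$ on $Z^k$, which vanishes on tuples with a repeated entry. A \emph{cylinder} is a set $Y_1\cap\dots\cap Y_k\subseteq Z^k$, where membership in $Y_i$ does not depend on the $i$th coordinate. For $f\colon Z^k\to\mathbb R$, let $\|f\|$ be the maximum of $|\E f1_Y|$ over all cylinders $Y$, the expectation being uniform on $Z^k$. The first lemma is standard.

\begin{lemma}\label{lem:counting}
Let $F$ be a $k$-graph, and for $e\in E(F)$ let $f_e,g_e\colon Z^k\to[0,1]$ be symmetric functions with $\|f_e-g_e\|\le\eta$. If $(z_v)_{v\in V(F)}$ are independent and uniform in $Z$, then
\[ \Big|\E\prod_{e\in E(F)}f_e(z_e)-\E\prod_{e\in E(F)}g_e(z_e)\Big|\le e(F)\eta. \]
\end{lemma}
\begin{proof}
Replace $f_e$ by $g_e$ one edge at a time. Once the variables outside $e$ are fixed, every other factor takes values in $[0,1]$ and ignores some coordinate of $z_e$. Writing each factor as an average of the indicators of its level sets, we see that their product is an average of indicators of cylinders. So each replacement changes the expectation by at most $\eta$.
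\end{proof}

Next we construct the model. The duality argument is the one used for dense model theorems by Gowers \cite{Gowers} and by Reingold, Trevisan, Tulsiani and Vadhan \cite{RTTV}. Because our host is random, sampling and a union bound give polynomial dependence on the error.

\begin{lemma}\label{lem:model}
There is $C_0=C_0(k,q)\ge1$ such that for all $p,\eta\in(0,1)$ and $N\ge C_0\eta^{-5}$, some $k$-graph $\Gamma$ on $[N]$ has the following property. For every partition of its edges into $\Gamma_1,\dots,\Gamma_q$ there are symmetric functions $g_1,\dots,g_q\colon[N]^k\to[0,1]$ with sum $1$ such that $\|1_{\Gamma_c}-pg_c\|\le\eta$ for all $c$. In particular, $\|1_\Gamma-p\|\le q\eta$.
\end{lemma}
\begin{proof}
Let $\mathcal Y$ consist of the functions $\pm1_Y$ with $Y$ a cylinder, so $|\mathcal Y|\le2^{kN^{k-1}+1}$. Set $s=\lceil 64\eta^{-2}\ln(2N^k)\rceil$. By random sampling and Hoeffding's inequality, every function in the convex hull of $\mathcal Y$ is pointwise within $\eta/4$ of an average of $s$ members of $\mathcal Y$. Let $\mathcal M$ be the set of pointwise maxima of $q$ such averages. Then $|\mathcal M|\le|\mathcal Y|^{qs}$.

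Put each $k$-set in $\Gamma$ independently with probability $p$. For $h\in\mathcal M$, consider the random variable $N^{-k}\sum_z(1_\Gamma(z)-p)h(z)$. Its mean is at most $k^2/N\le\eta/4$. Up to a constant, it is a sum of $\binom Nk$ independent terms, each with range at most $k!/N^k$. It therefore exceeds $\eta/2$ with probability at most $\exp(-\eta^2N^k/(8k!))$. Since $N\ge C_0\eta^{-5}$, this is less than $1/|\mathcal M|$ when $C_0$ is large. Fix $\Gamma$ with $\E(1_\Gamma-p)h\le\eta/2$ for all $h\in\mathcal M$.

Given the partition, let $g=(g_1,\dots,g_q)$ range over the tuples of nonnegative functions with sum $1$. By the minimax theorem, there are $h_1,\dots,h_q$ in the convex hull of $\mathcal Y$ such that
\[ \min_g\max_c\|1_{\Gamma_c}-pg_c\|=\min_g\sum_c\E(1_{\Gamma_c}-pg_c)h_c=\sum_c\E1_{\Gamma_c}h_c-p\,\E\max_ch_c. \]
The last expression is at most $\E(1_\Gamma-p)\max_ch_c\le\eta/2+\eta/4$. Averaging an optimal $g$ over all permutations of the coordinates makes it symmetric and does not increase the norms.
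\end{proof}

The following lemma is what we use to avoid unwanted edges. In this section only the case $|X|=1$ is needed.

\begin{lemma}\label{lem:irregular}
Let $p,\xi>0$, let $\Gamma$ be a $k$-graph on $Z$ with $\|1_\Gamma-p\|\le\eta$, and let $(Y_x)_{x\in X}$ be a nonempty finite family of cylinders. For $y\in Z^{k-1}$, put $C(y)=\{(x,z)\in X\times Z:(y,z)\in Y_x\}$. Call $y$ \emph{irregular} if $|C(y)|\ge\xi|X||Z|$ and $1_\Gamma(y,z)=1$ for more than $2p|C(y)|$ pairs $(x,z)\in C(y)$. Then the proportion of irregular tuples in $Z^{k-1}$ is at most $\eta/(p\xi)$.
\end{lemma}
\begin{proof}
Let $I$ be the set of irregular tuples. Each $Y_x\cap(I\times Z)$ is a cylinder, so
\[ |I|\,p\xi|X||Z|\le\sum_{y\in I}\ \sum_{(x,z)\in C(y)}(1_\Gamma(y,z)-p)\le|X|\,\eta|Z|^k. \qedhere \]
\end{proof}

The last ingredient is a weighted form of the supersaturation and K\H{o}v\'ari--S\'os--Tur\'an steps of \cite{BFS}.

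\begin{lemma}\label{lem:blowup}
Let $\ell\ge k$ and $R=r_k(\ell;q)$, and let $g_1,\dots,g_q\colon Z^k\to[0,1]$ be symmetric functions with sum $1$. There is a color $c$ such that every $k$-graph $F$ having a strong coloring with class sizes $s_1,\dots,s_\ell\ge1$ satisfies
\[ \E\prod_{e\in E(F)}g_c(z_e)\ge(qR^\ell)^{-s_1\cdots s_\ell}. \]
\end{lemma}
\begin{proof}
Let $\kappa_c(z_1,\dots,z_\ell)$ be the product of $g_c(z_e)$ over all $k$-sets $e\subseteq[\ell]$. Sample $z_1,\dots,z_R$ independently, and give each $k$-set $e\subseteq[R]$ color $c$ with probability $g_c(z_e)$, again independently. Some $\ell$-set is always monochromatic, so $\E\kappa_c\ge(qR^\ell)^{-1}$ for some $c$.

Every edge of $F$ lies in a transversal of the classes, and $g_c\le1$. Hence $\prod_eg_c(z_e)$ is at least the product of $\kappa_c$ over all transversals. If we condition on the variables outside class $i$, the latter product splits into $s_i$ independent and identically distributed factors. By Jensen's inequality, its expectation is at least the $s_i$th power of the corresponding expectation with $s_i=1$. Doing this for every $i$ gives the lower bound $(\E\kappa_c)^{s_1\cdots s_\ell}$.
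\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degenerate}]
We may assume that $H$ has an edge, so $\ell=d+1\ge k$. Let $F$ be the complete $\ell$-partite $k$-graph with parts of size $\ell$, and let $R=r_k(\ell;q)$. Set
\[ p=\frac1{10n^k},\qquad \beta=\frac12p^{e(F)}(qR^\ell)^{-\ell^\ell},\qquad \xi=\frac{\beta}{10n},\qquad \eta=\frac{p^2\beta\xi^{d+k}}{q\,e(F)}. \]
Let $G$ be the $k$-graph on $N=\lceil C_0\eta^{-5}\rceil$ vertices given by Lemma~\ref{lem:model}. As $e(F)\le\ell^{2k}$, the number $N$ obeys the bound in the theorem.

Consider a $q$-coloring of $G$. By Lemmas~\ref{lem:counting}, \ref{lem:model} and~\ref{lem:blowup}, there is a color, say red, such that a proportion at least $2\beta-e(F)\eta\ge\beta$ of all maps $V(F)\to[N]$ send every edge to a red edge. Choose such a map $W=(W_1,\dots,W_\ell)$ uniformly at random, where $W_i\in[N]^\ell$ is the image of the $i$th part.

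Order $V(H)$ so that the set $P_v$ of earlier neighbors of each $v$ has size at most $d$. Greedy coloring gives a strong coloring $\chi\colon V(H)\to[\ell]$. We define $\phi$ in this order, choosing $\phi(v)$ uniformly from the following set $C_v$. A vertex $x$ belongs to $C_v$ if every edge $e\ni v$ becomes a red edge when $v$ is replaced by $x$, each earlier $u\in e$ by $\phi(u)$, and each later $u\in e$ by an arbitrary entry of $W_{\chi(u)}$.

Every entry of $W_{\chi(v)}$ lies in $C_v$. Indeed, the condition for $e$ holds by the choice of $W$ if $v$ is the first vertex of $e$. Otherwise it was imposed when the preceding vertex of $e$ was embedded. Thus $\phi$ is well defined, and it sends all edges to red edges. Note also that $C_v$ is determined by $\phi|_{P_v}$ and the $W_j$ with $j\ne\chi(v)$.

Call $v$ \emph{poor} if $|C_v|<\xi N$, and let $\mathcal A_v$ be the event that no vertex before $v$ is poor. If $S$ is a set of vertices before $v$, then successive conditioning shows that, for all fixed $w$ and $\psi$,
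\begin{equation}\label{eq:spread}
\Pr[\mathcal A_v,\ W=w,\ \phi|_S=\psi]\le(\beta N^{\ell^2})^{-1}(\xi N)^{-|S|}.
\end{equation}
Take $S=P_v$. Once $\phi|_S$ and the $W_j$ with $j\ne\chi(v)$ are fixed so that $v$ is poor, there are at most $(\xi N)^\ell$ possibilities for $W_{\chi(v)}$. So $v$ is the first poor vertex with probability at most $\xi^{\ell-d}/\beta=1/(10n)$, and a poor vertex exists with probability at most $1/10$.

Now let $e$ be a $k$-set which is not an edge of $H$, let $v$ be its last vertex, and put $f=e\setminus\{v\}$ and $S=P_v\cup f$. Fix values for $W$ and $\phi|_{S\setminus f}$, and view $C_v$ as a function of $y=\phi|_f$. Each edge of $H$ through $v$ misses a vertex of $f$, so the pairs $(y,x)$ with $x\in C_v$ form a cylinder. By Lemma~\ref{lem:irregular}, a proportion at most $q\eta/(p\xi)$ of the values $y$ are irregular. By \eqref{eq:spread}, the probability that $\mathcal A_v$ holds and $\phi|_f$ is irregular is at most
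\[ \frac{q\eta}{p\xi}\cdot\frac1{\beta\xi^{d+k-1}}\le p. \]
If $v$ is not poor and $\phi|_f$ is not irregular, then $\phi(v)$ completes $\phi(f)$ to an edge of $G$ with conditional probability at most $2p$. Summing over $e$, the probability that no vertex is poor and some non-edge is sent to an edge is at most $3pn^k=3/10$.

Finally, the probability that no vertex is poor and $\phi$ is not injective is at most $n^2/(\xi N)\le1/10$. Hence $\phi$ gives a red induced copy of $H$ with probability at least $1/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:degree}}
We first define the host, then explain why it gives a smaller exponent, and then give the details.

\subsection{Setup}
Put $d=(k-1)\Delta\ge2$, $\ell=d+1$, $D=4d$, $L=\ell^\ell$ and $R=r_k(\ell;q)$. If $H$ has maximum degree at most $\Delta$, then $\partial H$ has maximum degree at most $d$, so $H$ has a strong coloring $\chi\colon V(H)\to[\ell]$. The \emph{type} of a vertex $v$ is the isomorphism class of the hypergraph induced on the vertices within distance $\ell$ of $v$, rooted at $v$ and labeled by $\chi$. The number of possible types is at most some $\tau=\tau(k,\Delta)$. Define
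\[ p=\frac1{2^{d+4}\ell L^2},\qquad \rho=p^{\binom Rk},\qquad \gamma=\frac{\rho}{8qR^\ell},\qquad \xi_0=1,\qquad \xi_i=\frac{p\gamma\,\xi_{i-1}^L}{\tau}\quad(1\le i\le\ell), \]
and let $\xi=\xi_\ell$ and $\eta=\min\{p^2\xi^{L+1},\rho/(2R^k)\}$. By Lemma~\ref{lem:model}, there is a $k$-graph $\Gamma$ on a finite set $Z$ with $\|1_\Gamma-p\|\le\eta$. None of these choices depends on $n$. Choose a prime $Q=O(n)$ with
\begin{equation}\label{eq:Q}
Q\ge\max\{4R^\ell,\ (\ell^2+n)\xi^{-2L}/p\}.
\end{equation}

Equip $\mathbb F_Q^D$ with a nondegenerate alternating bilinear form. In particular, every vector is orthogonal to itself. The host $G$ has vertex set $V=\mathbb F_Q^D\times Z$, and we call the two coordinates of a vertex its \emph{vector} and its \emph{label}. A set of $k$ vertices is an edge if their vectors are pairwise orthogonal and their labels form an edge of $\Gamma$. The number of vertices is $N=Q^D|Z|=O(n^{4d})$, as required.

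\subsection{Proof outline}
In Section 2 we compared each candidate set $C_v$ with the whole host, and lost a large power of $n$ for each vertex in \eqref{eq:spread}. Here we compare it with the set of vertices which satisfy the relevant orthogonality conditions. On this scale the coloring costs only a constant factor per vertex. The reason is that $\ell$ independent, pairwise orthogonal vectors span a subspace in which all vectors are orthogonal. We can apply Ramsey's theorem inside it, even though $D$ is much smaller than $R$.

We embed $H$ class by class along one random monochromatic clique, keeping the property that each partly embedded edge can be completed by vertices of the clique. The same invariant is used in \cite{DS}. The image of a vertex then depends on boundedly many random choices, so two nonadjacent vertices receive orthogonal vectors with probability $O(1/Q)$. This deals with all non-edges except those which are cliques of $\partial H$. There are boundedly many of these at each vertex, and the labels deal with them. The local lemma combines the estimates.

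\subsection{Formal proof}
Fix a $q$-coloring of $G$.

\begin{lemma}\label{lem:cliques}
For some color, say red, the set $\mathcal W$ of tuples $(w_1,\dots,w_\ell)\in V^\ell$ which span a red complete $k$-graph and have linearly independent vectors satisfies $|\mathcal W|\ge\gamma N^\ell Q^{-\binom\ell2}$.
\end{lemma}
\begin{proof}
Choose uniformly an $\ell$-dimensional subspace $\Lambda$ on which the form vanishes, and then choose $w_1,\dots,w_R$ independently and uniformly from $\Lambda\times Z$. By Lemma~\ref{lem:counting}, their labels span a clique of $\Gamma$ with probability at least $\rho-R^k\eta\ge\rho/2$. Independently, every $\ell$ of their vectors are linearly independent with probability at least $1-2R^\ell/Q\ge1/2$. When both events occur, the $w_i$ span a clique of $G$, which contains a monochromatic clique of order $\ell$. By symmetry, for some color we have $\Pr[(w_1,\dots,w_\ell)\in\mathcal W]\ge\rho/(4qR^\ell)=2\gamma$.

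The number of linearly independent $\ell$-tuples of pairwise orthogonal vectors is
\[ M=\prod_{j=0}^{\ell-1}(Q^{D-j}-Q^j)\ge\tfrac12Q^{D\ell-\binom\ell2}. \]
By Witt's theorem, the isometries of the form act transitively on these tuples, so they are all equally likely. Each member of $\mathcal W$ therefore has probability at most $1/(M|Z|^\ell)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $H$ have $n$ vertices and maximum degree at most $\Delta$. We find an induced copy of $H$ in the color given by Lemma~\ref{lem:cliques}. Fix a strong coloring $\chi\colon V(H)\to[\ell]$ and order $V(H)$ so that $\chi$ is nondecreasing. Write $B(u)$ for the set consisting of $u$ and its neighbors in $\partial H$.

Let $T=\{t_1,\dots,t_\ell\}$ be a set of new vertices. For $v\in V(H)$, define
\[ P_v=\{u\in B(v):\chi(u)<\chi(v)\}\cup\{t_{\chi(u)}:u\in B(v),\ \chi(u)>\chi(v)\}. \]
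Then $|P_v|\le d$. Put $N_v=Q^{-|P_v|}N$. Let $J$ be the graph on $V(H)\cup T$ in which $T$ is a clique and each $v\in V(H)$ is joined to $P_v$. All $J$-neighbors of $v$ lie in $B(v)\cup T$, and $t_{\chi(v)}$ is adjacent in $J$ to every vertex of $P_v$.

Given $W=(w_1,\dots,w_\ell)\in\mathcal W$, we define a random map $\phi\colon V(H)\cup T\to V$. Set $\phi(t_i)=w_i$, and take independent uniformly random orderings $\pi_v$ of $V$, one for each $v\in V(H)$. Going through $V(H)$ in order, let $\phi(v)$ be the first element under $\pi_v$ of the following set $C_v$. A vertex $x$ belongs to $C_v$ if every edge $e\ni v$ becomes a red edge when $v$ is replaced by $x$, each earlier $u\in e$ by $\phi(u)$, and each later $u\in e$ by $w_{\chi(u)}$. As in Section 2, we have $w_{\chi(v)}\in C_v$, the set $C_v$ is determined by $\phi|_{P_v}$, and $\phi$ sends edges of $H$ to red edges. Moreover, vertices adjacent in $J$ receive orthogonal vectors.

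A set $A\subseteq V(H)$ is \emph{closed} if $P_u\subseteq A\cup T$ for all $u\in A$. The smallest closed set $A(v)$ containing $v$ consists of the vertices reached from $v$ by paths of $\partial H$ along which $\chi$ decreases. Thus $|A(v)|\le L$, and each vertex lies in at most $L$ of the sets $A(v)$. The set $A^-(v)=A(v)\setminus\{v\}$ is closed as well. For fixed $W$ and closed $A$, the restriction $\phi|_A$ depends only on $(\pi_u)_{u\in A}$.

Call $v$ \emph{poor} if $|C_v|<\xi_{\chi(v)}N_v$. For closed $A$, a map $A\cup T\to V$ is \emph{generic} if vertices adjacent in $J$ receive orthogonal vectors and, for every $u\in V(H)$, the vertices of $(B(u)\cap A)\cup T$ receive linearly independent vectors. We say that $A$ is \emph{sound} if $\phi|_{A\cup T}$ is generic and no vertex of $A$ is poor. Closed subsets of sound sets are sound. For fixed $W$ and $\psi$, we have
\begin{equation}\label{eq:point}
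\Pr[A\text{ is sound and }\phi|_A=\psi]\le\prod_{u\in A}(\xi_{\chi(u)}N_u)^{-1}.
\end{equation}

We will count generic maps by exposing the vertices of $A\cup T$ in various orders. If a vertex has $b$ previously exposed $J$-neighbors and their vectors are independent, there are at most $Q^{-b}N$ choices for its image. For a vertex of $A$, this independence holds in every order, by genericity. The numbers $b$ always add up to $e(J[A\cup T])=\binom\ell2+\sum_{u\in A}|P_u|$.

Consider the following bad events.
\begin{itemize}
\item $E_1(v)$, for $v\in V(H)$: the set $A^-(v)$ is sound and $v$ is poor.
\item $E_2(u,v)$, for $v\in B(u)$: the vertex $v$ is not poor, and its vector lies in the span of the vectors of $T$ and of the vertices of $B(u)$ that precede $v$.
\item $E_3(u,v)$, for distinct nonadjacent $u,v$ (one event per pair): the set $A(u)\cup A(v)$ is sound and the vectors of $u$ and $v$ are orthogonal.
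\item $E_4(e)$, for a $k$-clique $e$ of $\partial H$ which is not an edge of $H$ and has last vertex $v$: the set $A(v)$ is sound and the labels of $\phi(e)$ form an edge of $\Gamma$.
\end{itemize}

\begin{claim}\label{claim}
There is $W\in\mathcal W$ for which all these events satisfy
\[ \Pr[E_1(v)]\le p,\qquad \Pr[E_2(u,v)]\le\frac1{\xi Q},\qquad \Pr[E_3(u,v)]\le\frac1{\xi^{2L}Q},\qquad \Pr[E_4(e)]\le3p. \]
\end{claim}

Let us first deduce the theorem from the claim. Fix such a $W$. Define the \emph{support} of the four kinds of events to be $\{v\}$, $B(u)$, $\{u,v\}$ and $\{v\}$, respectively. A support has at most $\ell$ elements, and an event is determined by the orderings indexed by the sets $A(x)$ with $x$ in its support. By \eqref{eq:Q}, the events whose support contains a given vertex have total probability at most
\[ p+\frac{\ell^2}{\xi Q}+\frac n{\xi^{2L}Q}+2^d\cdot3p\le2^{d+2}p. \]
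Each $A(x)$ meets at most $L^2$ sets $A(x')$. So the events sharing an ordering with a given event, including that event itself, have total probability at most $\ell L^22^{d+2}p=1/4$. The asymmetric Lov\'asz local lemma \cite{AS}, applied with weight $2\Pr[E]$ for each event $E$, gives an outcome in which no bad event occurs.

In this outcome every initial segment of $V(H)$ is sound, by induction. Indeed, suppose that the vertices before $v$ form a sound set. Then $v$ is not poor because $E_1(v)$ fails, and adding $v$ preserves genericity because all $E_2(u,v)$ fail. Hence every closed set is sound.

Adjacent vertices of $H$ now have independent vectors, and nonadjacent ones have nonorthogonal vectors since the events $E_3$ fail. In both cases the vectors differ, so $\phi$ is injective on $V(H)$. Let $e$ be a $k$-set which is not an edge of $H$. If it contains a nonadjacent pair, the vectors of $\phi(e)$ are not pairwise orthogonal. Otherwise its labels do not form an edge of $\Gamma$, since $E_4(e)$ fails. Thus $\phi(e)\notin E(G)$, and $\phi$ gives a red induced copy of $H$.
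\end{proof}

\begin{proof}[Proof of Claim~\ref{claim}]
The first bound will determine $W$, and the other three hold for every $W\in\mathcal W$.

\emph{The events $E_1$.} Let $i=\chi(v)$ and $A=A^-(v)$, and let $W$ be uniform in $\mathcal W$. We count the generic maps on $A\cup T$ for which $|C_v|<\xi_iN_v$ and the image of $t_i$ lies in $C_v$. Expose first $P_v$, then $t_i$, then the rest of $T$, and finally the rest of $A$. All vertices exposed in the first three stages lie in $(B(v)\cap A)\cup T$, so the required independence holds throughout. The vertex $t_i$ has exactly $|P_v|$ previously exposed $J$-neighbors. As $C_v$ is already determined, there are at most $\xi_iQ^{-|P_v|}N$ choices for its image. The number of maps is therefore at most $\xi_iN^\ell Q^{-\binom\ell2}\prod_{u\in A}N_u$.

All $u\in A$ have $\chi(u)<i$. By \eqref{eq:point} and Lemma~\ref{lem:cliques}, the average of $\Pr[E_1(v)]$ over $W\in\mathcal W$ is at most $\xi_i\xi_{i-1}^{-L}/\gamma=p/\tau$. For fixed $W$, this probability depends only on the type of $v$, because every edge meeting $A(v)$ lies within distance $\ell$ of $v$. Summing over one vertex of each type that occurs, we find $W$ with $\Pr[E_1(v)]\le p$ for all $v$.

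\emph{The events $E_2$.} Condition on the images of all vertices before $v$. The span in question has dimension at most $\ell+d=2d+1$. If $v$ is not poor, then $|C_v|\ge\xi Q^{3d}|Z|$. Since $d\ge2$, the probability is at most $Q^{2d+1}/(\xi Q^{3d})\le1/(\xi Q)$.

\emph{The events $E_3$.} Let $A=A(u)\cup A(v)$. With the images of $T$ fixed, expose $u$, then $v$, and then the rest of $A$. The vector of $v$ must be orthogonal to the vectors of its $J$-neighbors in $T$ and also to that of $u$, which is not a $J$-neighbor. These vectors are independent by genericity, so we gain a factor $Q^{-1}$. There are thus at most $Q^{-1}\prod_{x\in A}N_x$ relevant generic maps. Since $|A|\le2L$, the bound follows from \eqref{eq:point}.

\emph{The events $E_4$.} Let $A=A^-(v)$ and $f=e\setminus\{v\}$, so $f\subseteq P_v\cap A$. At most $\prod_{u\in A}N_u$ generic maps on $A\cup T$ extend $W$, and genericity does not depend on the labels. Fix all the vectors of such a map and all its labels outside $f$. Let $X$ be the set of vectors orthogonal to those of $P_v$. Then $|X||Z|=N_v$ and $C_v\subseteq X\times Z$.

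View $C_v$ as a function of the tuple $y\in Z^{k-1}$ of labels on $f$. Every edge of $H$ through $v$ misses a vertex of $f$, so $Y_x=\{(y,z):(x,z)\in C_v\}$ is a cylinder for each $x\in X$. By Lemma~\ref{lem:irregular}, a proportion at most $\eta/(p\xi)$ of the tuples $y$ are irregular. By \eqref{eq:point}, the probability that $A$ is sound and $y$ is irregular is at most $\xi^{-L}\eta/(p\xi)\le p$. If $y$ is not irregular and $v$ is not poor, then the label of $\phi(v)$ completes $y$ to an edge of $\Gamma$ with conditional probability at most $2p$. Hence $\Pr[E_4(e)]\le3p$.
\end{proof}

\section{Proof of Theorem~\ref{thm:size}}
Here the host may be so large that we can count induced copies of $H$ directly. We use the following result.

\begin{lemma}[Brada\v{c}, Fox and Sudakov {\cite[Lemma 2.3]{BFS}}]\label{lem:BFS}
For fixed $k$, every $k$-graph with $m$ edges and no isolated vertices has a strong coloring with $O(\sqrt m)$ classes whose sizes have product $2^{O(\sqrt m)}$.
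\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Take a strong coloring of $H$ from Lemma~\ref{lem:BFS}, with $\ell\ge k$ nonempty classes whose sizes have product $P$. Let $n=|V(H)|\le km$, $M=\binom nk$ and $R=r_k(\ell;q)$, and set
\[ \beta=2^{-M}(qR^\ell)^{-P},\qquad \eta=\frac{\beta}{4qMn^2}. \]
Let $G$ be the $k$-graph on $N=\lceil C_0\eta^{-5}\rceil$ vertices given by Lemma~\ref{lem:model} with $p=1/2$. By the Erd\H{o}s--Rado bound and since $k\ge3$,
\[ \log_2N=O(M+P\ell\log_2R)\le2^{O(\sqrt m)}\tw_{k-1}(O(\sqrt m))\le\tw_{k-1}(O(\sqrt m)). \]

Consider a coloring of $G$ with color classes $G_1,\dots,G_q$. Take functions $g_1,\dots,g_q$ from Lemma~\ref{lem:model} and a color $c$ from Lemma~\ref{lem:blowup}. Apply Lemma~\ref{lem:counting} to the complete $k$-graph on $V(H)$, comparing $1_{G_c}$ with $g_c/2$ on the edges of $H$, and $1-1_G$ with $1/2$ on all other $k$-sets. It follows that a uniformly random map $V(H)\to[N]$ sends edges to edges of $G_c$ and non-edges to non-edges of $G$ with probability at least $\beta-qM\eta\ge\beta/2$. It fails to be injective with probability at most $n^2/N\le\beta/4$. So $G$ contains an induced copy of $H$ in color $c$.
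\end{proof}

\section{Concluding remarks}
The lower bound after Theorem~\ref{thm:degree} uses the fact that one host serves all hypergraphs of maximum degree $\Delta$. It does not apply to a host designed for a single $H$, and we do not know whether $\rind(H;q)\le C(k,\Delta,q)\,n^{c(k)}$ for $k\ge3$. The corresponding question for graphs was raised in \cite{survey}.

The exponent in Theorem~\ref{thm:degenerate} is unlikely to be optimal, and one may ask whether it can be made linear in $d$. The proof of Theorem~\ref{thm:degree} does not give this, since the bounds on the sets $A(v)$ and on the number of types both rely on the maximum degree.

Finally, the proof of Theorem~\ref{thm:size} needs $k\ge3$ in order to absorb the product $P$ into the tower. It leaves open whether every graph with $m$ edges and no isolated vertices has induced Ramsey number $2^{O(\sqrt m)}$. Such a bound would strengthen both the main result of \cite{ACDFM}, for a fixed number of colors, and the bound for ordinary Ramsey numbers due to Sudakov \cite{Sudakov} for two colors and to Dragani\'c and Sudakov \cite{DS} in general.

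\end{document}
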